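\documentclass{amsart}
\usepackage{amscd,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\bsc}{\mathrm{bsc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Basic elements in $B(F,G)$]
{Basic elements in $B(F,G)$:\\ a short proof of Kottwitz's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

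\subsection{Overview}
Let $F$ be a local or global field, of any characteristic. Kottwitz \cite{K}
attached to each linear algebraic $F$-group $G$ a pointed set $B(F,G)$ containing
$H^1(F,G)$. For connected reductive $G$ he classified the basic elements of this
set by means of an invariant $\kappa_G$. We give a shorter proof of the
classification, including the constructions needed to state it. The proof uses no
result of \cite{K}.

In \cite{K} both the invariant and the classification are obtained in three
stages: tori, groups with simply connected derived group, and general groups. We
use one reduction. Fix a large finite Galois extension $K/F$, and call $G$
\emph{free} if $G_{\der}$ is simply connected and $G/G_{\der}$ is a power of
$R_{K/F}\mathbb G_m$. Every $G$ is the quotient of a free group by a central
torus. The proof then rests on three observations.
\begin{itemize}
\item Elements of $B(F,G)$ lift through central extensions by tori. This is a
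direct consequence of Tate's theorem in degree $0$.
\item For a free group, $\kappa_G$ can be read off from the Newton homomorphism.
Lifting therefore defines $\kappa_G$ for all groups at once. The theorem for tori
comes out as a corollary.
\item For a free group, $G/G_{\der}$ has connected groups of real points.
Injectivity of the classifying map then reduces at once to the Hasse principle
for simply connected groups.
\end{itemize}
This removes the theory of corestriction and the abstract Tate--Nakayama triples
of \cite[\S\S3--4]{K}, both appendices of \cite{K}, the appeal to results on
$\ker^1(F,G)$, and the appeal to Shelstad's results on the transfer of real tori.

\subsection{Statement of the theorem}
Full definitions are given in section \ref{sec.def}. For a finite Galois extension
$K/F$ put $\Gamma_K=\Gal(K/F)$. Let $X_K$ be $\Z$ if $F$ is local. If $F$ is
global, let $X_K$ be the group of elements with coefficient sum $0$ in the free
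abelian group $\Z[V_K]$ on the places of $K$. Let $\D_K$ be the protorus over $F$
with character group $X_K$, and put $\mathbf X=\varinjlim_K X_K$.

An element of $B(F,G)$ is represented by a homomorphism $\nu:\D_K\to G$, its
\emph{Newton homomorphism}, together with a $1$-cochain. It is \emph{basic} if
$\nu$ is central. Let $\Lambda_G$ be the algebraic fundamental group of the
connected reductive group $G$, and put
\[
A(F,G)=(\Lambda_G\otimes X_K)_{\Gamma_K}\qquad\text{for large }K.
\]
The norm for $\Gamma_K$ and the effect of $\nu$ on fundamental groups give maps
\[
N:A(F,G)\to\Lambda_G\otimes\mathbf X,\qquad
\deg:B(F,G)\to\Lambda_G\otimes\mathbf X.
\]
Let $C$ be the maximal central torus of $G$, and let $A_0(F,G)$ be the preimage
under $N$ of the subgroup $X_*(C)\otimes\mathbf X$. Let $S_\infty$ be the set of
archimedean places of $F$ if $F$ is a number field, and the empty set otherwise.

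\begin{theorem}[Kottwitz]\label{thm.main}
On connected reductive $F$-groups there is a unique natural transformation
$\kappa_G:B(F,G)\to A(F,G)$ with $N\circ\kappa_G=\deg$. It commutes with
localization and has the following properties.
\begin{enumerate}
\item For a torus $T$ the map $\kappa_T$ is an isomorphism of groups. Its inverse
extends the Tate--Nakayama isomorphism onto $H^1(F,T)$.
\item If $F$ is local and nonarchimedean, then
$\kappa_G:B(F,G)_{\bsc}\to A(F,G)$ is bijective.
\item If $F$ is global, then the following square is cartesian.
\[
\begin{CD}
B(F,G)_{\bsc} @>>> \prod_{u\in S_\infty}B(F_u,G)_{\bsc}\\
@V{\kappa_G}VV @VV{\kappa_G}V\\
A(F,G) @>>> \prod_{u\in S_\infty}A(F_u,G)
\end{CD}
\]
\item For every $F$, the image of $B(F,G)_{\bsc}$ under $\kappa_G$ is $A_0(F,G)$.
\end{enumerate}
\end{theorem}

Part (3) is the main result of \cite{K}, Proposition 15.1 there. The other parts
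are formula (1.3) and Propositions 13.1(1), 13.4 and 15.5. Kottwitz's map is
natural and satisfies $N\circ\kappa_G=\deg$ \cite[Prop.~11.4]{K}, so by uniqueness
it is the map constructed here.

\subsection{Results that we take as known}
We use class field theory, Chebotarev's theorem and the structure theory of
reductive groups. The last includes the fact that
$\Lambda_G=X_*(T)/X_*(T_{\ssc})$, for $T$ a maximal torus, is an exact functor of
$G$ on which inner automorphisms act trivially \cite{B,BG}. We also use three
classical results, all of which underlie \cite{K} as well.

\smallskip\noindent
{\bf (A) Tate's theorem} \cite{T}. Let $\alpha_K\in H^2(\Gamma_K,\D_K(K))$ be the
class recalled in subsection \ref{sub.classes}, and let $T$ be an $F$-torus split
by $K$. Cup product with $\alpha_K$ gives isomorphisms
$\hat H^r(\Gamma_K,X_*(T)\otimes X_K)\to\hat H^{r+2}(\Gamma_K,T(K))$. Tate deduces
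this from class field theory and the five lemma, and his argument applies in any
characteristic.

\smallskip\noindent
{\bf (B) Simply connected groups.} Let $F$ be global or nonarchimedean local, and
let $H$ be a simply connected semisimple $F$-group. Then a class in $H^1(F,H)$
that is trivial at all $u\in S_\infty$ is trivial. See \cite{Kn,BT} for local
fields, \cite{H3} for function fields, and \cite[Theorem 6.6]{PR} for number
fields (Kneser, Harder, Chernousov).

\smallskip\noindent
{\bf (C) Special maximal tori.} Over a nonarchimedean local field, $G$ has an
elliptic maximal torus, that is, one whose cocharacters defined over $F$ are all
central \cite{Kn,DeB}. Over $\mathbb R$, it has a maximal torus $T$ such that
$T_{\ssc}$ is the product of an anisotropic torus and a Weil restriction from
$\mathbb C$ \cite[proof of Lemma 10.4]{K86}. The real statement is needed only for
part (4).

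\subsection{Earlier work}
The closest earlier work is \cite{K} itself. We keep its argument for producing
global basic elements from a well-chosen maximal torus (Proposition
\ref{prop.surj}) and its argument for part (4). Lemma \ref{lem.classes} condenses
its Lemmas 7.1, 8.3 and 14.4, using modules that also appear in
Sempliner--Taylor \cite{ST}.

Several tools come from elsewhere. Resolving a torus by induced tori in order to
compute $B(T)$ goes back to \cite[\S2]{K85}, and comparing two central extensions
through a fiber product goes back to \cite[Lemma 2.4.4]{K84}. Free groups are
special cases of the quasi-trivial groups of Colliot-Th\'el\`ene \cite{CT}, and
our covers are variants of the $t$-resolutions of \cite{BG}. Splitting off a set
of places by matching decomposition groups is a device used by Borovoi--Kaletha
\cite{BK}. What we add is the combination of these tools with the three
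observations above.

There are other approaches to parts of the theorem. Borovoi--Kaletha \cite{BK}
prove the analogue of (3) for $H^1(F,G)$ by hypercohomology. Hamacher--Kim
\cite{HK} treat function fields in terms of $\sigma$-conjugacy classes. In
characteristic $0$, Kang \cite{Ka} obtains a cartesian square for general Galois
gerbes and specializes it to $B(F,G)$. His method uses abelianized cohomology, the
surjectivity of $H^1(F,H_{\ad})\to H^2(F,Z(H))$ for simply connected $H$, and
Kaletha's rigid gerbes. None of these is needed here.

\subsection{Conventions}
Reductive groups are connected. We fix a separable closure $\bar F$ and, when $F$
is global, an embedding $\bar F\to\bar F_u$ for each place $u$. The letters $K$,
$L$ denote finite Galois extensions of $F$ in $\bar F$. For a place $v$ of $K$ over
$u$ we write $\Gamma_v=\Gal(K_v/F_u)$. Homomorphisms into a torus are written
additively and cochains multiplicatively.

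\section{The sets $B(F,G)$ and $A(F,G)$}\label{sec.def}

\subsection{Cocycles}
Let $K/F$ be a finite Galois extension with group $\Gamma$, let $D$ be a protorus
over $F$ split by $K$, and let $a$ be a $2$-cocycle of $\Gamma$ in $D(K)$. For a map
$c:\Gamma\to G(K)$ put
$(\partial c)_{\sigma,\tau}=c_\sigma\,\sigma(c_\tau)\,c_{\sigma\tau}^{-1}$. By a
\emph{cocycle} in $G$ we mean a pair $(\nu,c)$, where $\nu:D\to G$ is a
$K$-homomorphism and
\begin{equation}\label{eq.cocycle}
\Int(c_\sigma)\circ\sigma(\nu)=\nu\quad(\sigma\in\Gamma),\qquad\partial c=\nu(a).
\end{equation}
An element $g\in G(K)$ sends $(\nu,c)$ to
$(\Int(g)\circ\nu,\ \sigma\mapsto gc_\sigma\sigma(g)^{-1})$. Let $H(a,G)$ be the set
of orbits.

Let $\mathcal E$ be the extension of $\Gamma$ by $D(K)$ having a section $s$ with
factor set $a$. The rule $ds_\sigma\mapsto\nu(d)c_\sigma$ identifies our cocycles with
the algebraic $1$-cocycles of $\mathcal E$. Thus $H(a,G)$ is the set
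$H^1_{\mathrm{alg}}(\mathcal E,G(K))$ of \cite{K}.

For a torus $T$, the set $H(a,T)$ is an abelian group, and \eqref{eq.cocycle} gives
an exact sequence
\begin{equation}\label{eq.infres}
0\to H^1(\Gamma,T(K))\to H(a,T)\to\Hom_F(D,T)
\xrightarrow{\nu\mapsto[\nu(a)]}H^2(\Gamma,T(K)).
\end{equation}
If $Z$ is a central torus in $G$, then $H(a,Z)$ acts on $H(a,G)$ by multiplication.

\subsection{Changing the data}
Let $(K'/F',\Gamma',D',a')$ be a second set of data, with $F\subset F'$ and
$K\subset K'$. We pull cochains back along $\Gamma'\to\Gamma$. Call an
$F'$-homomorphism $\phi:D'\to D$ \emph{admissible} if $H^1(\Gamma',D(K'))=0$ and
$\phi(a')=\partial e\cdot a$ for some $e:\Gamma'\to D(K')$.

\begin{lemma}\label{lem.change}
For admissible $\phi$, the rule $(\nu,c)\mapsto(\nu\phi,\nu(e)c)$ defines a map
$\phi^*:H(a,G)\to H(a',G_{F'})$ that is independent of $e$. If $\phi$, $\phi'$ and
$\phi\phi'$ are admissible, then $(\phi\phi')^*=\phi'^*\phi^*$.
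\end{lemma}

\begin{proof}
By \eqref{eq.cocycle} we have $c_\sigma\,\sigma(\nu(d))=\nu(\sigma d)\,c_\sigma$ for
$d\in D(K')$. Hence $\partial(\nu(e)c)=\nu(\partial e\cdot a)=\nu\phi(a')$, and the new
pair is a cocycle. The rule commutes with the action of $G(K)$. Any other choice
of $e$ has the form $d\,e_\sigma\,\sigma(d)^{-1}$, and this changes the new pair by the
action of $\nu(d)$. Finally, if $e'$ is a choice for $\phi'$, then $\phi(e')e$ is a
choice for $\phi\phi'$.
\end{proof}

\subsection{Review of the canonical classes}\label{sub.classes}
If $F$ is local, then $\D_K=\mathbb G_m$ and $\alpha_K$ is the fundamental class.

Suppose that $F$ is global and $K\subset L$. Let $C_L=\mathbb A_L^\times/L^\times$. For
a $\Gamma_L$-module $M$ put $M^{V_K}=\Hom(\Z[V_K],M)$. By Shapiro's lemma
$H^r(\Gamma_L,M^{V_K})$ is the product of the groups $H^r(\Gamma_{L,v},M)$, where $v$
runs over representatives for the orbits in $V_K$ and $\Gamma_{L,v}$ is the
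stabilizer of $v$.

Let $\mathcal H_{K,L}$ be the group of $h\in(\mathbb A_L^\times)^{V_K}$ with
$h(X_K)\subset L^\times$. For such $h$ the class of $h(v)$ in $C_L$ is independent of
$v$, so there is an exact sequence
\[
1\to\mathcal H_{K,L}\to C_L\times(\mathbb A_L^\times)^{V_K}\to C_L^{V_K}\to1.
\]
Since $H^1(\Gamma_{L,v},C_L)=0$, a class in $H^2(\Gamma_L,\mathcal H_{K,L})$ is
determined by its two \emph{components}, in $H^2(\Gamma_L,C_L)$ and
$H^2(\Gamma_L,(\mathbb A_L^\times)^{V_K})$.

Put $\Pi_L=\prod_{w\in V_L}L_w^\times$. By Shapiro's lemma the local fundamental
classes define a class $\lambda_L\in H^2(\Gamma_L,\Pi_L)$. Define
$\iota_{K,L}:\Pi_L\to(\mathbb A_L^\times)^{V_K}$ by letting $\iota_{K,L}(x)(v)$ be the
idele with entries $x_w$ for $w\mid v$ and $1$ elsewhere. Tate's class
$\tilde\alpha_K\in H^2(\Gamma_K,\mathcal H_{K,K})$ is the one whose components are the
global fundamental class and $\iota_{K,K}(\lambda_K)$. The class $\alpha_K$ is its image
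under the restriction map $\mathcal H_{K,K}\to\Hom(X_K,K^\times)=\D_K(K)$.

\subsection{Inflation and localization}
For $K\subset L$ define $p:X_K\to X_L$ and $j:X_L\to X_K$ as follows. In the local
case $p=[L:K]$ and $j=1$. In the global case
\[
p(v)=\sum_{w\mid v}[L_w:K_v]\,w,\qquad j(w)=v\quad\text{for }w\mid v.
\]
The maps $p$ are injective, and they are the transition maps defining $\mathbf X$. We
also write $p$ for the dual surjection $\D_L\to\D_K$. In the global case let
$\mu_v:\mathbb G_m\to\D_K$ be the $F_u$-homomorphism dual to taking the coefficient
of $v$.

\begin{lemma}\label{lem.classes}\hfill
\begin{enumerate}
\item $H^1(\Gamma_L,\D_K(L))=0$, and $p(\alpha_L)$ is the inflation of $\alpha_K$.
\item If $F$ is global and $w\mid v\mid u$, then $H^1(\Gamma_w,\D_K(L_w))=0$, and the
image of $\alpha_K$ in $H^2(\Gamma_v,\D_K(K_v))$ is $\mu_v(\alpha_{K_v})$.
\end{enumerate}
\end{lemma}

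\begin{proof}
(1) The local case is standard, so let $F$ be global. By Hilbert's Theorem 90 and
the exact sequence $1\to L^\times\to(L^\times)^{V_K}\to\D_K(L)\to1$, the group
$H^1(\Gamma_L,\D_K(L))$ is the kernel of
$H^2(\Gamma_L,L^\times)\to\prod_vH^2(\Gamma_{L,v},L^\times)$. A Brauer class in this
kernel is locally trivial everywhere, hence trivial.

Composition with $p$ maps $\mathcal H_{L,L}$ to $\mathcal H_{K,L}$. We check on
components that it takes $\tilde\alpha_L$ to the inflation of $\tilde\alpha_K$. On $C_L$
it is the $[L:K]$-th power, which takes the fundamental class of $L/F$ to the
inflation of that of $K/F$. For the second component, note that
$\iota_{L,L}(x)\circ p=\iota_{K,L}(x')$, where $x'_w=x_w^{[L_w:K_v]}$. By the local case,
$x\mapsto x'$ takes $\lambda_L$ to the inflation of $\lambda_K$. This suffices, because
$\iota_{K,L}$ extends $\iota_{K,K}$.

(2) The group $\Gamma_w$ permutes the basis $\{v'-v:v'\ne v\}$ of $X_K$, so the
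vanishing follows from Shapiro's lemma and Theorem 90. The map
$\mathcal H_{K,K}\to\D_K(K_v)$ factors through the map
$(\mathbb A_K^\times)^{V_K}\to(K_v^\times)^{V_K}\to\D_K(K_v)$. The latter sends
$\iota_{K,K}(x)$ to $\mu_v(x_v)$, and hence sends $\iota_{K,K}(\lambda_K)$ to
$\mu_v(\alpha_{K_v})$.
\end{proof}

Put $B_K(G)=H(a,G)$, where $a$ represents $\alpha_K$. By the two lemmas this set is
canonically independent of $a$, and there are transitive \emph{inflation} maps
$p^*:B_K(G)\to B_L(G)$. By definition
\[
B(F,G)=\varinjlim_KB_K(G).
\]
A class is basic if and only if its inflation is, because $\D_L\to\D_K$ is
surjective.

In the global case we also have maps $\mu_v^*:B_K(G)\to B_{K_v}(G)$. They commute with
inflation, by Lemma \ref{lem.change} and the identity $p\circ\mu_w=[L_w:K_v]\mu_v$.
Taking for $v$ the places given by $\bar F\to\bar F_u$, we obtain the
\emph{localization} map $B(F,G)\to B(F_u,G)$, written $b\mapsto b_u$. These
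definitions are those of \cite[\S\S7, 8, 10]{K}, expressed in terms of cochains.

\subsection{The maps $\deg$ and $N$}
Let $\mathcal R_K$ be the category of reductive $F$-groups having a maximal $F$-torus
split by $K$. Every reductive group lies in $\mathcal R_K$ for large $K$. For
$G\in\mathcal R_K$ put $A_K(G)=(\Lambda_G\otimes X_K)_{\Gamma_K}$, and let
$N_K:A_K(G)\to(\Lambda_G\otimes X_K)^{\Gamma_K}$ be the norm.

The image of a $K$-homomorphism $\nu:\D_K\to G$ is a split $K$-torus $R$. So $\nu$ is an
element of $\Hom_K(\D_K,R)=X_*(R)\otimes X_K$, and we let $\deg\nu$ be its image in
$\Lambda_G\otimes X_K$. This construction is natural in $G$, is unchanged by
conjugation, and commutes with $\Gamma_K$. By \eqref{eq.cocycle} it gives a map
\[
\deg:B_K(G)\to(\Lambda_G\otimes X_K)^{\Gamma_K}.
\]
Clearly $\deg(p^*b)=p(\deg b)$, and $\deg(\mu_v^*b)$ is the coefficient of $v$ in
$\deg b$.

\begin{lemma}\label{lem.j}
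For $G\in\mathcal R_K$ and $K\subset L$, the map $j:A_L(G)\to A_K(G)$ is an isomorphism,
and $N_L=pN_Kj$.
\end{lemma}

\begin{proof}
The formula holds because $pj$ is the norm for $\Gal(L/K)$. For the first assertion
it is enough to see that $j$ identifies $X_K$ with the $\Gal(L/K)$-coinvariants of
$X_L$. This is clear in the local case. In the global case $j$ is onto, with kernel
spanned by the elements $(\sigma-1)w$ for $\sigma\in\Gal(L/K)$ and $w\in V_L$. By
Chebotarev's theorem $\sigma$ fixes some place $w_0$, so
$(\sigma-1)w=(\sigma-1)(w-w_0)\in(\sigma-1)X_L$.
\end{proof}

We write $A(F,G)$ for the common value of the groups $A_K(G)$. The maps $N_K$ and
$\deg$ pass to the limit and give the maps of the introduction.

For global $F$, let $V_u$ be the set of places of $K$ over $u$. The projection
$X_K\to\Z[V_u]$ induces the localization map
\[
A(F,G)\to(\Lambda_G\otimes\Z[V_u])_{\Gamma_K}=(\Lambda_G)_{\Gamma_v}=A(F_u,G),
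\qquad y\mapsto y_u.
\]
It is independent of $K$, and
\begin{equation}\label{eq.Nloc}
\text{the coefficient of $v$ in $N_K(y)$ is $N_{K_v}(y_u)$.}
\end{equation}

\section{Central extensions}\label{sec.lift}

\subsection{Tate's theorem in degree $0$}
Fix $K$ and a cocycle $a$ representing $\alpha_K$. For an $F$-torus $T$ split by $K$ we
have $\Hom_F(\D_K,T)=(X_*(T)\otimes X_K)^{\Gamma_K}$. The case $r=0$ of (A) therefore
says that
\begin{equation}\label{eq.Tate}
X_*(T)\otimes X_K\xrightarrow{N_K}\Hom_F(\D_K,T)
\xrightarrow{\nu\mapsto[\nu(a)]}H^2(\Gamma_K,T(K))\to0
\end{equation}
is exact. Comparing with \eqref{eq.infres}, we see that \emph{the Newton homomorphisms
of elements of $B_K(T)$ are exactly the norms}.

\subsection{Lifting cocycles}

\begin{proposition}\label{prop.lift}
Let $1\to Z\to G'\xrightarrow{q}G\to1$ be an extension of reductive $F$-groups, where $Z$
is a central torus split by $K$. Then every cocycle in $G$ lifts to a cocycle in $G'$.
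The fibers of the surjection $B_K(G')\to B_K(G)$ are the orbits of $B_K(Z)$, and an
element of $B_K(G')$ is basic if and only if its image is.
\end{proposition}

\begin{proof}
Let $(\nu,c)$ be a cocycle in $G$. Let $R\subset G_K$ be the image of $\nu$, and put
$R'=q^{-1}(R)$. Then $R'$ is a split $K$-torus and $X_*(R')\to X_*(R)$ is onto. By
Theorem 90 the map $G'(K)\to G(K)$ is onto, so we may lift $c$ to a cochain $c'$. Then
$f=\partial c'$ lifts $\nu(a)$, and so takes values in $R'(K)$.

The semilinear automorphisms $\sigma_*=\Int(c'_\sigma)\circ\sigma$ of $G'_K$ preserve $R'$ by
\eqref{eq.cocycle}, and $\sigma_*\tau_*=\Int(f_{\sigma,\tau})\circ(\sigma\tau)_*$. As $R'$ is
commutative, they make $1\to Z\to R'\to R\to1$ into an exact sequence of $F$-tori split
by $K$, in which $Z$ has its given $F$-structure. For these structures $f$ is a
$2$-cocycle in $R'(K)$. Moreover, the first condition in \eqref{eq.cocycle} says exactly
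that the homomorphism into $R$, or into $R'$, is defined over $F$.

We now apply \eqref{eq.Tate} to each of the three tori.
\begin{itemize}
\item For $R'$, it gives $\nu_1\in\Hom_F(\D_K,R')$ with $[\nu_1(a)]=[f]$.
\item For $R$, it shows that $\nu-q\nu_1$ is a norm, since $[\nu(a)]=[q(f)]$. Norms lift
to $R'$, so $\nu$ lifts to some $\nu_2\in\Hom_F(\D_K,R')$.
\item For $Z$, it shows that the $2$-cocycle $f\cdot\nu_2(a)^{-1}$ in $Z(K)$ can be written
as $\mu(a)(\partial z)^{-1}$, with $\mu\in\Hom_F(\D_K,Z)$ and $z:\Gamma_K\to Z(K)$.
\end{itemize}
Then $(\nu_2+\mu,zc')$ is a cocycle lifting $(\nu,c)$.

Since $G'(K)\to G(K)$ is onto, two classes with the same image have representatives
$(\nu',c')$ and $(\nu'',c'')$ with the same image. Then $(\nu''-\nu',c''c'^{-1})$ is a cocycle
in $Z$. This proves the assertion about fibers. The last assertion holds because the
center of $G'$ is the preimage of the center of $G$.
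\end{proof}

\subsection{Free covers}

\begin{definition}
A group $G\in\mathcal R_K$ is \emph{$K$-free} if $G_{\der}$ is simply connected and
$\Lambda_G=X_*(G/G_{\der})$ is a free $\Z[\Gamma_K]$-module. A \emph{free cover} of
$G\in\mathcal R_K$ is an extension as in Proposition \ref{prop.lift} in which $G'$ is
$K$-free.
\end{definition}

\begin{lemma}\label{lem.cover}
Every $G\in\mathcal R_K$ has a free cover.
\end{lemma}

\begin{proof}
Let $T$ be a maximal $F$-torus split by $K$. Let $\rho:G_{\ssc}\to G$ be the simply connected
cover of $G_{\der}$, so that $T_{\ssc}=\rho^{-1}(T)$. Choose a homomorphism of tori
$\pi:P\to T$ such that $X_*(P)$ is free over $\Z[\Gamma_K]$ and maps onto $X_*(T)$. Through
$\pi$ the torus $P$ acts on $G_{\ssc}$ by conjugation. The group $G'=G_{\ssc}\rtimes P$ is
$K$-free, and $(s,t)\mapsto\rho(s)\pi(t)$ is a surjection $G'\to G$. Its kernel is the
kernel of $T_{\ssc}\times P\to T$. This is a torus split by $K$, because the map is onto on
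cocharacters. It is central, being a normal torus in a connected group.
\end{proof}

\section{The map $\kappa_G$}\label{sec.kappa}

\subsection{Construction for a fixed $K$}

\begin{proposition}\label{prop.kappa}
On $\mathcal R_K$ there is a unique natural transformation $\kappa_G:B_K(G)\to A_K(G)$ with
$N_K\circ\kappa_G=\deg$.
\end{proposition}

\begin{proof}
If $G$ is $K$-free, then $\Lambda_G\otimes X_K$ is an induced module, so $N_K$ is a bijection
onto the invariants. We must put $\kappa_G=N_K^{-1}\circ\deg$, and this is natural for
homomorphisms between $K$-free groups.

For general $G$ choose a free cover $q:G'\to G$ with kernel $Z$, and lift $b\in B_K(G)$ to
$b'\in B_K(G')$. We must put $\kappa_G(b)=q(\kappa_{G'}(b'))$. Any other lift is $zb'$ with
$z\in B_K(Z)$. By \eqref{eq.Tate} we have $\deg z=N_K(y)$ for some $y\in A_K(Z)$. So
$\kappa_{G'}(zb')$ and $\kappa_{G'}(b')$ differ by the image of $y$, which $q$ kills. Thus
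$\kappa_G(b)$ is independent of the lift, and $N_K\kappa_G(b)=q(\deg b')=\deg b$.

Now let $f:G_1\to G_2$ be a homomorphism, and use free covers $G_i'$ to define $\kappa_{G_i}$.
The group $G_1'\times_{G_2}G_2'$ is a central extension of $G_1'$ by a torus split by $K$.
It therefore lies in $\mathcal R_K$ and has a free cover $G''$. Three applications of
Proposition \ref{prop.lift} lift $b\in B_K(G_1)$ to $b''\in B_K(G'')$. The images of $b''$ in
$B_K(G_1')$ and $B_K(G_2')$ lift $b$ and $f(b)$. By naturality for $K$-free groups, both
$f(\kappa_{G_1}(b))$ and $\kappa_{G_2}(f(b))$ equal the image of $\kappa_{G''}(b'')$. This proves
naturality, and the case $f=\mathrm{id}$ proves independence of the cover.
\end{proof}

The functors $B_K$ and $A_K$ preserve products. For a central torus $Z\subset G$, naturality
for the multiplication map $Z\times G\to G$ therefore gives
\begin{equation}\label{eq.equiv}
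\kappa_G(zb)=\kappa_Z(z)+\kappa_G(b).
\end{equation}

\subsection{Tori}

\begin{corollary}\label{cor.tori}
For a torus $T$ split by $K$, the map $\kappa_T:B_K(T)\to A_K(T)$ is an isomorphism of groups.
On $\hat H^{-1}(\Gamma_K,X_*(T)\otimes X_K)\subset A_K(T)$ its inverse is cup product with
$\alpha_K$.
\end{corollary}

\begin{proof}
The map is a homomorphism by \eqref{eq.equiv}. For a $K$-free torus $P$ it is injective by
\eqref{eq.infres}, since $H^1(\Gamma_K,P(K))=0$. It is surjective because every norm is a
Newton homomorphism. In general, a free cover $1\to Z\to P\to T\to1$ gives a commutative
diagram with exact rows
\[
\begin{CD}
B_K(Z)@>>>B_K(P)@>>>B_K(T)@>>>0\\
@VVV@VV{\simeq}V@VVV@.\\
A_K(Z)@>>>A_K(P)@>>>A_K(T)@>>>0.
\end{CD}
\]
Hence $\kappa_T$ is surjective. This applies to $Z$ as well, and so $\kappa_T$ is injective.

For the last assertion let $c$ be a $1$-cocycle in $T(K)$, and lift $(0,c)$ to a cocycle
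$(\nu,c')$ in $P$. Then $\nu$ takes values in $Z$, and the connecting map $\delta$ sends $[c]$ to
$[\partial c']=\alpha_K\smile[\nu]$. Write $\nu=N_K(y)$ with $y\in X_*(P)\otimes X_K$. The image
$\bar y$ of $y$ in $A_K(T)$ is $\kappa_T(0,c)$. It has norm $0$, and $\delta\bar y=[\nu]$ in
$\hat H^0(\Gamma_K,X_*(Z)\otimes X_K)$. Thus $\delta[c]=\delta(\alpha_K\smile\bar y)$. Since $\delta$ is
injective on $H^1(\Gamma_K,T(K))$, we get $[c]=\alpha_K\smile\bar y$. Every class in
$\hat H^{-1}$ arises as such a $\bar y$, because an element of $B_K(T)$ with
$N_K\kappa_T=0$ has $\nu=0$.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{lem.compat}
For $G\in\mathcal R_K$ and $b\in B_K(G)$ we have $j(\kappa_G(p^*b))=\kappa_G(b)$. If $F$ is global,
we also have $\kappa_G(\mu_v^*b)=\kappa_G(b)_u$.
\end{lemma}

\begin{proof}
All the maps are natural in $G$, so by lifting $b$ we may assume that $G$ is $K$-free. Then
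$pN_K$ is injective. By Lemma \ref{lem.j} it takes both sides of the first equation to
$p(\deg b)$. Also $G_{F_u}$ is $K_v$-free, so $N_{K_v}$ is injective. By \eqref{eq.Nloc} it
takes both sides of the second equation to the coefficient of $v$ in $\deg b$.
\end{proof}

We obtain a natural transformation $\kappa_G:B(F,G)\to A(F,G)$ that commutes with
localization and satisfies $N\circ\kappa_G=\deg$. It is the only one satisfying this equation,
since every element lifts to a $K$-free group for some $K$, and $N$ is injective for such
a group. Together with Corollary \ref{cor.tori}, this proves Theorem \ref{thm.main} up to
and including part (1).

\section{Injectivity}\label{sec.inj}

\subsection{Notation}
In this section $F$ is global or nonarchimedean local. Let $\Phi(G)$ be the fiber product of
$A(F,G)$ and $\prod_{u\in S_\infty}B(F_u,G)_{\bsc}$ over $\prod_{u\in S_\infty}A(F_u,G)$. When
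$S_\infty$ is empty, this is just $A(F,G)$. Parts (2) and (3) of the theorem say that the natural
map
\[
\theta_G:B(F,G)_{\bsc}\to\Phi(G)
\]
is bijective. In the number field case we consider only fields $K$ with no real place. Then
$B(F_u,G)=B_{K_v}(G)$ for $u\in S_\infty$.

\subsection{Splitting off the archimedean places}
Let $G'\to G$ be a free cover with kernel $Z$. The group $B_K(Z)$ acts on $\Phi(G')$ through
$\kappa_Z$ and localization, and $\theta_{G'}$ is equivariant by \eqref{eq.equiv}.

\begin{lemma}\label{lem.split}
Two elements of $\Phi(G')$ with the same image in $\Phi(G)$ lie in the same orbit of $B_K(Z)$.
\end{lemma}

\begin{proof}
Let $V_\infty$ be the set of places of $K$ over $S_\infty$. For each $u\in S_\infty$ choose $v\mid u$.
The group $\Gamma_v$ is cyclic, so by Chebotarev's theorem it fixes a finite place $v'$. The
rule $\sigma v\mapsto\sigma v-\sigma v'$ defines an equivariant section of the projection
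$X_K\to\Z[V_\infty]$. Hence $X_K=X'\oplus\Z[V_\infty]$, where $X'$ is the kernel of that
projection. (If $S_\infty$ is empty, then $X'=X_K$.) It follows that
\[
\Phi(H)=(\Lambda_H\otimes X')_{\Gamma_K}\times\prod_{u\in S_\infty}B(F_u,H)_{\bsc},
\]
naturally in $H\in\mathcal R_K$. By Corollary \ref{cor.tori} we have $B_K(Z)=\Phi(Z)$, and this
group acts on $\Phi(G')$ factor by factor. For the first factor the assertion follows from
the right exactness of tensor products and coinvariants. For the others it follows from
Proposition \ref{prop.lift}.
\end{proof}

\subsection{Proof of injectivity}

\begin{proposition}\label{prop.inj}
The map $\theta_G$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\theta_G(b_1)=\theta_G(b_2)$. Choose $K$ so that $G\in\mathcal R_K$ and both elements
come from $B_K(G)$. Lift them to a free cover $G'$. By Lemma \ref{lem.split} we can choose the
lifts to have the same image in $\Phi(G')$. So we may assume that $G$ is $K$-free.

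Put $P=G/G_{\der}$. By Corollary \ref{cor.tori}, $b_1$ and $b_2$ have the same image in $B_K(P)$.
The map $G(K)\to P(K)$ is onto, as it is already onto on a split maximal torus. We may
therefore choose representatives $(\nu_i,c_i)$ with the same image in $P$. Then $\nu_2-\nu_1$ maps
the protorus $\D_K$ to the finite center of $G_{\der}$, and so $\nu_1=\nu_2$.

Let $J$ be the inner form of $G$ with Galois action $\sigma_J=\Int(c_{1,\sigma})\circ\sigma$. Since
$\partial c_1=\partial c_2$ is central, $y_\sigma=c_{2,\sigma}c_{1,\sigma}^{-1}$ is a $1$-cocycle of
$\Gamma_K$ in $J_{\der}(K)$. An element $g$ carries $(\nu_1,c_1)$ to $(\nu_2,c_2)$ if and only if
\begin{equation}\label{eq.cob}
y_\sigma=g\,\sigma_J(g)^{-1}\quad\text{for all }\sigma.
\end{equation}
By (B), it is enough to show that $y$ is trivial in $H^1(F_u,J_{\der})$ for each $u\in S_\infty$.

Localization at $u$ multiplies $c_1$ and $c_2$ by the same central cochain. As
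$b_{1,u}=b_{2,u}$, there is $g\in J(K_v)$ satisfying \eqref{eq.cob} for $\sigma\in\Gamma_v$. Its image in
$P(K_v)$ is fixed by $\Gamma_v$, and so lies in $P(F_u)$. Now $P(F_u)$ is a power of
$(K\otimes_FF_u)^\times$, hence of $\mathbb C^\times$, and is connected. The map $J(F_u)\to P(F_u)$ has
open image, so it is onto. Multiplying $g$ on the right by an element of $J(F_u)$ preserves
\eqref{eq.cob}, and thus we can arrange that $g\in J_{\der}(K_v)$.
\end{proof}

\section{Surjectivity}\label{sec.surj}

\subsection{Two lemmas on maximal tori}
The first lemma adapts an argument of Borel--Serre \cite{BS} for $H^1(\mathbb R,G)$. The second is
well known (compare \cite[Lemma 5.5.3]{H2}); we give a proof valid in all characteristics.

\begin{lemma}\label{lem.real}
If $F$ is $\mathbb R$ or $\mathbb C$, every basic element of $B(F,G)$ comes from $B(F,T)$ for some
maximal $F$-torus $T$.
\end{lemma}

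\begin{proof}
For $\mathbb C$ any $T$ will do. For $\mathbb R$, take $a$ normalized, with value $-1$ on the pair
of complex conjugations. A basic cocycle then amounts to a central $\nu$ defined over
$\mathbb R$ and an element $c\in G(\mathbb C)$ with $c\bar c=\nu(-1)$. Let $c=sn$ be the Jordan
decomposition. From $\bar c=c^{-1}\nu(-1)$ we get $\bar s=s^{-1}\nu(-1)$ and $\bar n=n^{-1}$. The
unipotent square root $m$ of $n$ commutes with $s$ and satisfies $\bar m=m^{-1}$. Hence
$m^{-1}c\bar m=s$, and we may replace $c$ by $s$.

The elements $s$ and $\bar s$ have the same centralizer, which is therefore defined over
$\mathbb R$. A maximal $\mathbb R$-torus of this centralizer is maximal in $G$. It is its own
centralizer in $G$, so it contains $s$ and the image of $\nu$.
\end{proof}

\begin{lemma}\label{lem.approx}
Let $F$ be global and let $S$ be a finite nonempty set of places. For each $u\in S$ let $T_u$ be a
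maximal $F_u$-torus of $G$. Then some maximal $F$-torus of $G$ is $G(F_u)$-conjugate to $T_u$ for all
$u\in S$.
\end{lemma}

\begin{proof}
Let $G$ act on $\mathfrak g=\Lie(G_{\ad})$, and let $\mathfrak t_u$ be the Lie algebra of the image of
$T_u$ in $G_{\ad}$. Each root belongs to a basis of the root lattice, so its differential on
$\mathfrak t_u$ is nonzero. Hence $\mathfrak t_u$ contains elements $Y$ that are \emph{regular}, meaning
that none of these differentials vanishes on $Y$.

For regular $Y$, the differential at $1$ of $g\mapsto\Ad(g)Y$ has kernel $\Lie(T_u)$, and its image is
a complement to $\mathfrak t_u$. The first fact shows that $T_u$ is the identity component of the
scheme-theoretic stabilizer of $Y$. The second shows, by the implicit function theorem, that
the $G(F_u)$-conjugates of regular elements of $\mathfrak t_u$ contain a nonempty open subset of
$\mathfrak g\otimes F_u$. By weak approximation some $Y\in\mathfrak g$ lies in all these open sets. The
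identity component of its stabilizer is the required torus.
\end{proof}

\subsection{Proof of surjectivity}

\begin{proposition}\label{prop.surj}
If $F$ is global or nonarchimedean local, then $\theta_G$ is surjective.
\end{proposition}

\begin{proof}
In the local case let $T$ be an elliptic maximal torus. The map $B(F,T)=A(F,T)\to A(F,G)$ is onto.
Every element of $B(F,T)$ has basic image in $B(F,G)$, since its Newton homomorphism is a
cocharacter of $T$ defined over $F$.

Now let $F$ be global and let $(y,(b^u)_{u\in S_\infty})\in\Phi(G)$. Represent $y$ by
$\sum_v\ell_v\otimes v\in\Lambda_G\otimes X_K$, so that $\sum_v\ell_v=0$. Choose a finite set
$S\supset S_\infty$ that contains a finite place and is such that $\ell_v=0$ unless $v$ lies over $S$.
By (C) and the two lemmas there is a maximal $F$-torus $T$ such that
\begin{itemize}
\item $T$ is elliptic at each finite place in $S$, and
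\item for $u\in S_\infty$, the element $b^u$ comes from some $t^u\in B(F_u,T)$.
\end{itemize}
Enlarge $K$ so that it splits $T$, replacing each $v$ in the sum by one place above it. This does
not affect the condition on $S$.

We lift each $\ell_v$ to an element $m_v\in X_*(T)$. For $u\in S_\infty$, the image of $\kappa_T(t^u)$ in
$A(F_u,G)$ is $\kappa_G(b^u)=y_u$, which is represented by $\sum_{v\mid u}\ell_v\otimes v$. Since
$X_*(T)\to\Lambda_G$ is onto, every element $(\sigma-1)x$ of $\Lambda_G\otimes\Z[V_u]$ lifts to an element of
the same form. So we can choose the lifts for $v\mid u$ in such a way that
$\sum_{v\mid u}m_v\otimes v$ represents $\kappa_T(t^u)$. Choose any lifts at the finite places over $S$,
and put $m_v=0$ at the places not over $S$. The sum $\sum_vm_v$ maps to $0$ in $\Lambda_G$. Subtracting
it from $m_{v_0}$, for one finite $v_0$ over $S$, we get
\[
m=\sum_vm_v\otimes v\in X_*(T)\otimes X_K.
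\]

Let $t\in B_K(T)$ be the element with $\kappa_T(t)=[m]$, and let $b$ be its image in $B(F,G)$. Then
$\kappa_G(b)=y$. For $u\in S_\infty$ we have $\kappa_T(t_u)=\kappa_T(t^u)$, so $t_u=t^u$ and $b_u=b^u$.

It remains to see that the Newton homomorphism $N_K(m)=\sum_v\nu_v\otimes v$ is central, that is,
that each $\nu_v\in X_*(T)$ is central. As $\nu_{\sigma v}=\sigma\nu_v$, it is enough to check one $v$ over
each $u$. If $u\notin S$, then $\nu_v=0$. If $u\in S$ is finite, then $\nu_v$ is fixed by $\Gamma_v$, and so is
central because $T$ is elliptic at $u$. If $u\in S_\infty$, then $\nu_v$ is a Newton homomorphism of the
basic element $b_u$.
\end{proof}

Propositions \ref{prop.inj} and \ref{prop.surj} prove parts (2) and (3) of Theorem \ref{thm.main}.

\section{The images of $\kappa_G$ and of localization}

\subsection{Proof of part (4)}
The equation $N\circ\kappa_G=\deg$ shows that $\kappa_G$ maps basic elements into $A_0(F,G)$. Conversely,
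let $y\in A_0(F,G)$. If $F$ is nonarchimedean local, then $y$ comes from a basic element by part (2).

Suppose that $F$ is archimedean, and take $K=\bar F$. By (C), or trivially if $F=\mathbb C$, there is a
maximal torus $T$ with $\hat H^0(\Gamma_K,X_*(T_{\ssc}))=0$. By hypothesis $N_K(y)$ is the image of some
$\nu\in X_*(C)$, which is invariant because $X_*(C)\to\Lambda_G$ is injective. Lift $y$ to $m\in X_*(T)$.
Then $\nu-N_K(m)$ is an invariant element of $X_*(T_{\ssc})$, hence a norm from $X_*(T_{\ssc})$. After
changing the lift we have $N_K(m)=\nu$. The image of $\kappa_T^{-1}([m])$ in $B(F,G)$ is then basic, with
invariant $y$.

Suppose that $F$ is global. For large $K$ we have $N_K(y)\in X_*(C)\otimes X_K$, so $y_u\in A_0(F_u,G)$ by
\eqref{eq.Nloc}. The archimedean case now shows that $y$ extends to an element of $\Phi(G)$, and part (3)
applies. This completes the proof of Theorem \ref{thm.main}. \qed

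\subsection{Localization at all places}
The theorem also gives \cite[Prop.~15.6]{K} and the reductive case of \cite[Cor.~14.3]{K}.

\begin{corollary}
Let $F$ be global and let $G\in\mathcal R_K$.
\begin{enumerate}
\item For every $b\in B(F,G)$, the element $b_u$ is trivial for almost all $u$.
\item A family of elements $b^u\in B(F_u,G)_{\bsc}$, almost all trivial, comes from $B(F,G)_{\bsc}$ if
and only if the sum of the $\kappa_G(b^u)$ is $0$ in $(\Lambda_G)_{\Gamma_K}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The Newton homomorphism of $b$ and a representative of $\kappa_G(b)$ each involve only finitely many
places. So for almost all $u$ the element $b_u$ is basic and $\kappa_G(b_u)=0$. Now use part (2) of the
theorem.

(2) The exact sequence $0\to X_K\to\Z[V_K]\to\Z\to0$ gives an exact sequence
\[
A(F,G)\to\bigoplus_uA(F_u,G)\to(\Lambda_G)_{\Gamma_K}\to0.
\]
So the condition is necessary. If it holds, choose $y\in A(F,G)$ with $y_u=\kappa_G(b^u)$ for all $u$. Part
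(3) of the theorem gives a basic $b$ with $\kappa_G(b)=y$ and $b_u=b^u$ for $u\in S_\infty$. Part (2) gives
$b_u=b^u$ at the remaining places.
\end{proof}

\begin{thebibliography}{DeB}

\bibitem[B]{B} M.~Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc.
\textbf{132} (1998), no.~626.

\bibitem[BG]{BG} M.~Borovoi and C.~D.~Gonz\'alez-Avil\'es, \emph{The algebraic fundamental group of a
reductive group scheme over an arbitrary base scheme}, Cent. Eur. J. Math. \textbf{12} (2014), 545--558.

\bibitem[BK]{BK} M.~Borovoi and T.~Kaletha, \emph{Galois cohomology of reductive groups over global
fields}, with an appendix by V.~Hinich, arXiv:2303.04120.

\bibitem[BS]{BS} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne},
Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes alg\'ebriques sur un corps local. Chapitre III},
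J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 671--698.

\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes},
J. Reine Angew. Math. \textbf{618} (2008), 77--133.

\bibitem[DeB]{DeB} S.~DeBacker, \emph{Parameterizing conjugacy classes of maximal unramified tori via
Bruhat--Tits theory}, Michigan Math. J. \textbf{54} (2006), 157--178.

\bibitem[HK]{HK} P.~Hamacher and W.~Kim, \emph{On $G$-isoshtukas over function fields}, arXiv:2003.07389.

\bibitem[H66]{H2} G.~Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher Matrizengruppen II},
Math. Z. \textbf{92} (1966), 396--415.

\bibitem[H75]{H3} G.~Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III},
J. Reine Angew. Math. \textbf{274/275} (1975), 125--138.

\bibitem[Ka]{Ka} T.~Kang, \emph{Central algebraic cohomology of Galois gerbes and its abelianization},
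arXiv:2610.01159.

\bibitem[Kn]{Kn} M.~Kneser, \emph{Galois-Kohomologie halbeinfacher algebraischer Gruppen \"uber
$\mathfrak p$-adischen K\"orpern I, II}, Math. Z. \textbf{88} (1965), 40--47; \textbf{89} (1965), 250--272.

\bibitem[K84]{K84} R.~E.~Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J.
\textbf{51} (1984), 611--650.

\bibitem[K85]{K85} R.~E.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math.
\textbf{56} (1985), 201--220.

\bibitem[K86]{K86} R.~E.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann.
\textbf{275} (1986), 365--399.

\bibitem[K]{K} R.~E.~Kottwitz, \emph{$\mathbf B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[ST]{ST} J.~Sempliner and R.~Taylor, \emph{Cocycles for Kottwitz cohomology}, arXiv:2407.06031.

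\bibitem[T]{T} J.~Tate, \emph{The cohomology groups of tori in finite Galois extensions of number fields},
Nagoya Math. J. \textbf{27} (1966), 709--719.

\end{thebibliography}

\end{document}
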